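\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A variational proof of the spectral leakage estimate]
{A variational proof of the spectral leakage estimate for Thomson's multitaper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Abreu and Romero [IEEE Trans. Inform.
Theory, 2017]: for $N$ samples and bandwidth $W$, the spectral window built
from the first $K=\lfloor 2NW\rfloor$ Slepian functions lies within
$O(\log N/K)$ of the ideal band-pass kernel in the $L^1$ norm. We compare the
Slepian tapers with $K$ orthogonal pure frequencies, whose total leakage is
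bounded by a harmonic sum. This replaces the trace and convolution estimates
of earlier proofs, and gives the explicit bound $(3+\frac12\log K)/K$.
\end{abstract}

\maketitle

\section{Introduction}

Slepian's \emph{discrete prolate spheroidal sequences} \cite{Slepian} are the
tapers of Thomson's spectral estimator \cite{Thomson}. The bias of that
estimator is governed by the average of their energy spectra. Thomson noticed
that this average is nearly rectangular, and Abreu and Romero
\cite[Theorem 2.1]{AR} proved it, with a rate in the $L^1$ norm.

In this article we derive their theorem from one observation: since the
Slepian tapers are \emph{optimally concentrated}, it is enough to exhibit
\emph{some} orthonormal family with little leakage. Pure frequencies, spaced
$1/N$ apart across the band, are such a family. The complete proof consists of
Sections \ref{sec_main} and \ref{sec_tech}.

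The proof in \cite{AR}, and those of the related results in \cite{APR,AnR},
bound the difference between the traces of the concentration operator and of
its square, and then convert that bound into one for the leading eigenvalues.
One can also start from the much finer estimates for individual eigenvalues in
\cite{KRD}. The argument below needs neither. Its only analytic ingredients
are the inequality $\abs{\sin x}\leq\min\{1,\abs{x}\}$ and the integral of the
squared sinc function.

\section{Thomson's multitaper estimator}

Let $I=[-1/2,1/2]$, let $N\geq 2$ be an integer, and let $0<W<1/2$. For
$f=(f_0,\ldots,f_{N-1})\in\mathbb{C}^N$ write
\[
\mathcal{F}f(\xi)=\sum_{t=0}^{N-1}f_t\,e^{-2\pi i\xi t},
\]
so that $\int_I\abs{\mathcal{F}f}^2=\norm{f}^2$. The energy of $f$ in the band
$[-W,W]$ is a quadratic form:
\begin{equation}
\label{eq_form}
\int_{-W}^{W}\abs{\mathcal{F}f(\xi)}^2d\xi=\ip{Af}{f},
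\qquad
A_{t,n}=\frac{\sin 2\pi W(t-n)}{\pi(t-n)},
\end{equation}
where $A_{t,t}=2W$. The \emph{discrete prolate spheroidal sequences}
$v^{(0)},\ldots,v^{(N-1)}$ are orthonormal eigenvectors of $A$, with
eigenvalues $1\geq\lambda_0\geq\dots\geq\lambda_{N-1}\geq0$. The
\emph{Slepian functions} are $U_k=\mathcal{F}v^{(k)}$, up to unimodular
factors that play no role here. Thus
\begin{equation}
\label{eq_energy}
\int_I\abs{U_k(\xi)}^2d\xi=1,
\qquad
\int_{-W}^{W}\abs{U_k(\xi)}^2d\xi=\lambda_k .
\end{equation}

Suppose that $x(0),\ldots,x(N-1)$ are samples of a real, centered, stationary
Gaussian process with spectral density $S$. With $K=\lfloor2NW\rfloor$,
Thomson estimates $S$ by
\[
\widehat{S}_{(K)}(\xi)=\frac1K\sum_{k=0}^{K-1}
\abs{\sum_{t=0}^{N-1}x(t)\,v^{(k)}_t e^{-2\pi i\xi t}}^2 .
\]
The mean of this estimator is the periodic convolution
\begin{equation}
\label{eq_mean}
\mathbb{E}\{\widehat{S}_{(K)}\}=S*\frac1K\rho_K,
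\qquad
\rho_K:=\sum_{k=0}^{K-1}\abs{U_k}^2,
\end{equation}
and $\frac1K\rho_K$ is called the \emph{spectral window}. It is defined only
when $K\geq1$, that is, when $W\geq\frac1{2N}$. We prove the theorem of Abreu
and Romero in the following form.

\begin{theorem}[Spectral leakage estimate]
\label{th_main}
For every integer $N\geq2$ and every $W\in[\frac1{2N},\frac12)$, the spectral
window with $K=\lfloor2NW\rfloor$ tapers satisfies
\begin{equation}
\label{eq_main}
\norm{\frac1K\rho_K-\frac1{2W}\mathbf{1}_{[-W,W]}}_{L^1(I)}
\leq\frac{3+\frac12\log K}{K}\leq\frac{5\log N}{K}.
\end{equation}
\end{theorem}

Weighting all $N$ tapers by their eigenvalues leads instead to the function
$\tilde\rho:=\sum_{k=0}^{N-1}\lambda_k\abs{U_k}^2$. The corresponding
estimate, \cite[Theorem 2.2]{AR}, is recovered as a consequence.

\begin{theorem}
\label{th_weighted}
Under the hypotheses of Theorem \ref{th_main},
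\[
\norm{\frac1K\tilde\rho-\frac1{2W}\mathbf{1}_{[-W,W]}}_{L^1(I)}
\leq\frac{5+\log K}{K}.
\]
\end{theorem}

\section{Analysis of the spectral window}

From now on $N$, $W$ and $K$ are as in Theorem \ref{th_main}. In particular,
$1\leq K<N$ and $K\leq2NW<K+1$. Both theorems rest on a lower bound for the
energy that the first $K$ tapers keep inside the band.

\begin{lemma}
\label{lemma_sum}
The $K$ largest eigenvalues of $A$ satisfy
\[
\sum_{k=0}^{K-1}\lambda_k\geq K-\frac{2}{\pi^2}\,(2+\log K).
\]
\end{lemma}

The lemma is proved in Section \ref{sec_tech}. It is an explicit version of
\cite[Lemma 3.1]{AR}, with $\log K$ in place of $\log N$. That order of growth
is already known: it follows by summing the eigenvalue bounds of Karnik,
Romberg and Davenport \cite[Corollary 1]{KRD} (see also \cite{BBK}). Our
contribution is the proof. Since $\pi^2>8$ and $2NW<K+1$, the lemma gives
\begin{equation}
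\label{eq_defect}
2NW-\sum_{k=0}^{K-1}\lambda_k\leq\frac32+\frac14\log K .
\end{equation}

\subsection{Proof of Theorem \ref{th_main}}
\label{sec_main}
As in \cite{AR}, we start from the bound $\rho_K(\xi)\leq N$, which is
Bessel's inequality for the vector $(e^{2\pi i\xi t})_{t=0}^{N-1}$. Together
with $K\leq2NW$, it shows that
\[
g:=\frac{1}{2NW}\,\rho_K\,\mathbf{1}_{[-W,W]}
\]
lies below both $\frac1K\rho_K$ and $\frac1{2W}\mathbf{1}_{[-W,W]}$. These two
functions have integral $1$, so each is at $L^1$-distance $1-\int_I g$ from
$g$. By the triangle inequality, \eqref{eq_energy} and \eqref{eq_defect},
\begin{equation}
\label{eq_overlap}
\norm{\frac1K\rho_K-\frac1{2W}\mathbf{1}_{[-W,W]}}_{L^1(I)}
\leq2\left(1-\frac1{2NW}\sum_{k=0}^{K-1}\lambda_k\right)
\leq\frac{3+\frac12\log K}{K}.
\end{equation}
The second inequality in \eqref{eq_main} holds because $K<N$ and
$3<\frac92\log2$. \qed

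\subsection{Proof of Theorem \ref{th_weighted}}
The eigenvalues of $A$ add up to $\sum_t A_{t,t}=2NW$. Hence, by
\eqref{eq_energy} and \eqref{eq_defect},
\begin{align*}
\norm{\tilde\rho-\rho_K}_{L^1(I)}
&\leq\sum_{k=0}^{K-1}(1-\lambda_k)+\sum_{k=K}^{N-1}\lambda_k\\
&\leq\sum_{k=0}^{K-1}(1-\lambda_k)+\frac32+\frac14\log K .
\end{align*}
By Lemma \ref{lemma_sum}, the right-hand side is at most $2+\frac12\log K$.
Divide by $K$ and add \eqref{eq_overlap}. \qed

\section{MSE bounds for the multitaper estimator}

We record what \eqref{eq_main} gives in the bias--variance analysis of
\cite[Section 4]{AR}; see \cite{KRD2} for finer bounds, local in frequency.
Let $S$ be $1$-periodic and $C^2$. By Taylor's formula, $S(\xi)$ differs from
the average of $S$ over $[\xi-W,\xi+W]$ by at most
$\frac16W^2\norm{S''}_\infty$. Thus \eqref{eq_mean} and Theorem \ref{th_main}
yield
\[
\abs{\mathbb{E}\{\widehat{S}_{(K)}(\xi)\}-S(\xi)}
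\leq\frac{W^2}{6}\norm{S''}_\infty
+\frac{3+\frac12\log K}{K}\norm{S}_\infty .
\]
Lii and Rosenblatt \cite[Theorem 2]{LR} showed that the variance is $O(1/K)$,
and we recall why. We have $K\widehat{S}_{(K)}(\xi)=\mathbf{x}^TQ\mathbf{x}$,
where $\mathbf{x}$ is the vector of samples and $Q$ is the entrywise real part
of an orthogonal projection of rank $K$. The covariance matrix $\Sigma$ of
$\mathbf{x}$ has norm at most $\norm{S}_\infty$, so this Gaussian quadratic
form has variance
$2\|\Sigma^{1/2}Q\Sigma^{1/2}\|_{\mathrm{HS}}^2\leq2K\norm{S}_\infty^2$.
Adding the squared bias and the variance, we get
\[
\mathrm{MSE}(\widehat{S}_{(K)}(\xi))
\leq C\left(W^4\norm{S''}_\infty^2+\frac1K\norm{S}_\infty^2\right)
\]
with an absolute constant $C$. The choice $K\asymp N^{4/5}$ gives the rate
$N^{-4/5}$ found in \cite{AR}.

\begin{remark}
The estimate \cite[Theorem 5.1]{AR} for the multi-band dictionary of Davenport
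and Wakin \cite{DW} uses the eigenvalues only through $\sum_{k\geq K}\lambda_k$,
which is the left-hand side of \eqref{eq_defect}. It therefore holds with
$1+\log K$ in place of $\log N$.
\end{remark}

\section{Conclusions and outlook}

The flatness of Thomson's window comes from orthonormality and concentration
alone. Indeed, the first inequality in \eqref{eq_overlap} holds for any $K$
orthonormal tapers, with their total energy in the band in place of
$\sum_{k<K}\lambda_k$. When $2NW$ is an integer it is an equality, because $g$
is then the minimum of the two windows. In that case Lemma \ref{lemma_fan}
below shows that the Slepian tapers minimize the $L^1$ error among all
orthonormal families of size $K$.

The method does require an explicit orthonormal family adapted to the band.
For the irregular acquisition domains of \cite{AnR} there is no obvious
candidate, and there the trace method keeps its advantage.

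\section{Technical lemmas}
\label{sec_tech}

\subsection{Optimality of the Slepian tapers}
We use Ky Fan's classical inequality \cite{Fan}, valid for every Hermitian
matrix, and include its standard proof. In multitaper analysis it was used by
Riedel and Sidorenko \cite[Theorem 5.2]{RS} to show that their minimum bias
tapers are optimal.

\begin{lemma}
\label{lemma_fan}
If $f^{(0)},\ldots,f^{(K-1)}\in\mathbb{C}^N$ are orthonormal, then
\[
\sum_{j=0}^{K-1}\ip{Af^{(j)}}{f^{(j)}}\leq\sum_{k=0}^{K-1}\lambda_k .
\]
\end{lemma}

\begin{proof}
The left-hand side is $\sum_{k<N}\lambda_kp_k$, where the weights
$p_k=\sum_j|\ip{f^{(j)}}{v^{(k)}}|^2$ lie in $[0,1]$ and add up to $K$. Term
by term,
$\sum_{k<N}(\lambda_k-\lambda_K)p_k\leq\sum_{k<K}(\lambda_k-\lambda_K)$.
Add $K\lambda_K$ to both sides.
\end{proof}

\subsection{Proof of Lemma \ref{lemma_sum}}
For $j=0,\ldots,K-1$ let
\[
\xi_j=-W+\frac{j+\frac12}{N},
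\qquad
f^{(j)}=\frac1{\sqrt N}\left(e^{2\pi i\xi_jt}\right)_{t=0}^{N-1}.
\]
Up to a common modulation, these are $K$ distinct vectors of the discrete
Fourier basis, so they are orthonormal. Summing a geometric series,
\[
\abs{\mathcal{F}f^{(j)}\left(\xi_j+\frac uN\right)}^2
=\frac{\sin^2\pi u}{N\sin^2(\pi u/N)}
\geq N\,\frac{\sin^2\pi u}{\pi^2u^2}.
\]
The function $\sin^2(\pi u)/(\pi u)^2$ is even, has integral $1$ over
$\mathbb{R}$, and has integral at most $1/(\pi^2a)$ over $[a,\infty)$ for
$a>0$. Substituting $\xi=\xi_j+u/N$ in \eqref{eq_form} and using $2NW\geq K$,
we obtain
\[
\ip{Af^{(j)}}{f^{(j)}}
\geq\int_{-j-\frac12}^{K-j-\frac12}\frac{\sin^2\pi u}{\pi^2u^2}\,du
\geq1-\frac1{\pi^2}\left(\frac1{j+\frac12}+\frac1{K-j-\frac12}\right).
\]
We sum over $j$ and apply Lemma \ref{lemma_fan}:
\[
\sum_{k=0}^{K-1}\lambda_k
\geq K-\frac2{\pi^2}\sum_{j=0}^{K-1}\frac1{j+\frac12}
\geq K-\frac2{\pi^2}\,(2+\log K).
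\]
The last step uses $(j+\frac12)^{-1}\leq\int_j^{j+1}dx/x$ for $j\geq1$, which
holds by convexity. \qed

\begin{remark}
The vectors $f^{(j)}$ are, up to a frequency shift, the tapers of Daniell's
averaged periodogram \cite{Daniell}. Fourier grids have been compared with
prolates before, for other purposes. Landau \cite{Landau} and, in the discrete
case, Zhu and Wakin \cite{ZW} use them in min-max arguments to locate the
index where the eigenvalues cross $1/2$. In \cite{FST}, the matrix $A$ is
shown to be close to a low-rank perturbation of a partial Fourier projection.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APR}
L.~D. Abreu, J.~M. Pereira and J.~L. Romero.
Sharp rates of convergence for accumulated spectrograms.
\emph{Inverse Problems}, 33:115008, 2017. arXiv:1704.02266.

\bibitem{AR}
L.~D. Abreu and J.~L. Romero.
MSE estimates for multitaper spectral estimation and off-grid compressive
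sensing. \emph{IEEE Trans. Inform. Theory}, 63:7770--7776, 2017.
arXiv:1703.08190.

\bibitem{AnR}
J.~And\'en and J.~L. Romero.
Multitaper estimation on arbitrary domains.
\emph{SIAM J. Imaging Sci.}, 13:1565--1594, 2020. arXiv:1812.03225.

\bibitem{BBK}
M.~Boulsane, N.~H. Bourguiba and A.~Karoui.
Discrete prolate spheroidal wave functions: further spectral analysis and some
related applications. \emph{J. Sci. Comput.}, 82, 2020. arXiv:1905.08354.

\bibitem{Daniell}
P.~J. Daniell.
Discussion on the symposium on autocorrelation in time series.
\emph{Suppl. J. Roy. Statist. Soc.}, 8:88--90, 1946.

\bibitem{DW}
M.~A. Davenport and M.~B. Wakin.
Compressive sensing of analog signals using discrete prolate spheroidal
sequences. \emph{Appl. Comput. Harmon. Anal.}, 33:438--472, 2012.

\bibitem{Fan}
K.~Fan.
On a theorem of Weyl concerning eigenvalues of linear transformations I.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 35:652--655, 1949.

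\bibitem{KRD}
S.~Karnik, J.~Romberg and M.~A. Davenport.
Improved bounds for the eigenvalues of prolate spheroidal wave functions and
discrete prolate spheroidal sequences.
\emph{Appl. Comput. Harmon. Anal.}, 55:97--128, 2021. arXiv:2006.00427.

\bibitem{KRD2}
S.~Karnik, J.~Romberg and M.~A. Davenport.
Thomson's multitaper method revisited.
\emph{IEEE Trans. Inform. Theory}, 68:4864--4891, 2022. arXiv:2103.11586.

\bibitem{FST}
S.~Karnik, Z.~Zhu, M.~B. Wakin, J.~Romberg and M.~A. Davenport.
The fast Slepian transform.
\emph{Appl. Comput. Harmon. Anal.}, 46:624--652, 2019. arXiv:1611.04950.

\bibitem{Landau}
H.~J. Landau.
On the density of phase-space expansions.
\emph{IEEE Trans. Inform. Theory}, 39:1152--1156, 1993.

\bibitem{LR}
K.~S. Lii and M.~Rosenblatt.
Prolate spheroidal spectral estimates.
\emph{Statist. Probab. Lett.}, 78:1339--1348, 2008.

\bibitem{RS}
K.~S. Riedel and A.~Sidorenko.
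Minimum bias multiple taper spectral estimation.
\emph{IEEE Trans. Signal Process.}, 43:188--195, 1995. arXiv:1803.04078.

\bibitem{Slepian}
D.~Slepian.
Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: the
discrete case. \emph{Bell Syst. Tech. J.}, 57:1371--1430, 1978.

\bibitem{Thomson}
D.~J. Thomson.
Spectrum estimation and harmonic analysis.
\emph{Proc. IEEE}, 70:1055--1096, 1982.

\bibitem{ZW}
Z.~Zhu and M.~B. Wakin.
Approximating sampled sinusoids and multiband signals using multiband
modulated DPSS dictionaries.
\emph{J. Fourier Anal. Appl.}, 23:1263--1310, 2017. arXiv:1507.00029.

\end{thebibliography}

\end{document}
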